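# Most Powerful Randomization Tests of Patient-Level Null Hypotheses with Information Borrowing in Multi-Regional Clinical Trials

Claude

*Autonomous unpublished manuscript*

**Summary.** Multi-regional clinical trials often have to support a conclusion about one small region. Li, Zhu, Yang and Wang (2026) proved that a conditional randomization test is valid for the sharp null in that region, however the other regions are used. Their guarantee does not extend to one-sided hypotheses and says nothing about power. We treat every null hypothesis that confines each patient's two potential outcomes to a closed set containing the diagonal. This class covers no effect, no benefit, clinical margins, multiple endpoints, and arbitrary dropout or censoring. First, we give finite-sample valid tests that permit any borrowing rule. Second, we identify the most powerful of all valid tests, for any sample size, any outcome-independent design and any alternative with independent patients. It is a randomization test whose scores solve an order-constrained least squares problem. Third, we bound the power lost when the scores are learned from auxiliary regions, prove that the resulting rate is minimax, and find the maximin test when a fraction of auxiliary patients is biased.

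## 1. Introduction

A multi-regional clinical trial (MRCT) enrolls patients in several regions, and each regulator asks for evidence about its own population. The target region is usually small, so it is natural to borrow information from the others. Li, Zhu, Yang and Wang (2026), building on Zhu, Yang and Wang (2025), protect such borrowing with a conditional Fisher randomization test (FRT). Their Theorem 1 states that this test has level $\alpha$, for any statistic, when treatment changes no target patient's outcome.

Three difficulties remain. First, a regulator needs evidence of benefit, whereas the sharp null can also be false because of harm or dropout. We show that a one-sided FRT with a borrowing statistic can declare benefit with probability tending to one when every target patient is harmed. Second, validity gives no guidance on the choice of statistic, or on whether a different kind of test would do better. Third, the best statistic depends on unknown distributions, and the cost of learning it from other regions has to be quantified.

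Several lines of work go beyond the sharp null. For average effects, Wu and Ding (2021) prove asymptotic validity of studentized tests, and Sudijono, Dobriban and Tchetgen Tchetgen (2026) prove finite-sample validity in several settings with binary outcomes. Caughey et al. (2023) show that effect-increasing statistics are valid for bounded nulls. Li, Sheng and Yu (2025) give worst-case p-values under attrition, and Du and Li (2026) obtain asymptotically sharp inference for effect quantiles. The preprint *Permutation Tests for Compatibility* (2026) proves validity for a general class of non-sharp nulls under a comparison condition on the statistic. Finite-sample optimality is classical for the sharp null (Lehmann and Stein, 1949; see also Katsevich and Ramdas, 2022). We know of no corresponding result for general bounded nulls or for attrition.

We make three contributions. First, Theorem 1 extends the validity theorem of Li, Zhu, Yang and Wang (2026) to all patient-level nulls. Its proof adapts the worst-case imputation idea of the papers above. Second, our main result, Theorem 2, shows that one of these tests is most powerful among *all* valid tests. The proof uses least favorable distributions in the spirit of Huber and Strassen (1973), obtained from the density decomposition of a bipartite relation (Chan and Xue, 2024; Chan, 2026). Third, Theorems 3–5 give finite-sample power guarantees for borrowed scores, including the minimax rate and the maximin test under outcome drift.

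Section 2 sets up the problem, Section 3 constructs the tests, and Section 4 establishes optimality. Section 5 studies borrowing, and Section 6 discusses limitations. All proofs are in the appendices.

## 2. Preliminary

### 2.1 Target region, design, and data structure

The target region has $n$ patients and the auxiliary regions have $m$. Outcomes lie in a Polish space $\mathcal Y$, so they may be vectors, censored times, or a symbol NA for a missing value. A *table* $\mathbf y=\{(Y_i(1),Y_i(0))\}_{i=1}^n$ lists the target potential outcomes, and $\mathbf y(a)$ is the outcome vector produced by assignment $a\in\{0,1\}^n$. The target and auxiliary assignment vectors are $A$ and $A_{\mathcal E}$, and $Y$ is the vector of observed target outcomes.

**Assumption 1.** (i) (Consistency) Each patient's observed outcome is the potential outcome under his or her own assignment. (ii) (Design) The vector $(A,A_{\mathcal E})$ is drawn from a known law that may depend on covariates but not on potential outcomes.

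Write $P(a)=\mathbb P(A=a\mid A_{\mathcal E})$. Sums over assignments run over the support of $P$. Let $\mathcal D$ collect all covariates, $A_{\mathcal E}$, and the auxiliary outcomes. Covariates may differ between regions. We condition on $\mathcal D$ unless stated otherwise, and fix $\alpha\in(0,1)$.

### 2.2 Patient-level null hypotheses

For each target patient, let $C_i\subset\mathcal Y\times\mathcal Y$ be a closed set containing the diagonal. The *patient-level null* is
$$H_C:\quad (Y_i(1),Y_i(0))\in C_i\quad\text{for } i=1,\dots,n.$$
The sets need not be symmetric or transitive. Examples include the following.

- **No effect:** $C_i$ is the diagonal, which gives the sharp null.
- **No benefit beyond a margin $c\ge0$:** $C_i=\{y_1\le y_0+c\}$, componentwise for multiple endpoints.
- **No relevant effect:** $C_i=\{|y_1-y_0|\le c\}$.
- **No effect, with arbitrary dropout:** $C_i$ is the diagonal together with all pairs containing NA.
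- **No effect, with arbitrary censoring:** $C_i$ contains the pairs of records consistent with a common event time.

A test is a measurable function $\phi(a,y)\in[0,1]$ giving the probability of rejection. It may depend on $\mathcal D$ in any way. It is *valid* if
$$\sum_aP(a)\,\phi(a,\mathbf y(a))\le\alpha\quad\text{for every table satisfying }H_C. \tag{1}$$

Power is evaluated under an *alternative* $Q$. Under $Q$, the pairs $(Y_i(1),Y_i(0))$ are independent of one another and of $A$, and $Y_i(1)\sim Q_{i1}$, $Y_i(0)\sim Q_{i0}$. These laws are arbitrary and may depend on covariates. Let $\beta^*(Q)$ be the supremum of the power over all valid tests.

### 2.3 Limits of the existing guarantee

Li, Zhu, Yang and Wang (2026) suggest in a remark that the one-sided FRT be used for the null $Y_i(1)<Y_i(0)$ for all $i$. Part (i) below shows that this fails for their full-borrowing inverse variance weighting estimator, FB-IVW. Part (ii), a design-based analogue of Bahadur and Savage (1956), explains why we restrict individual effects and not their average. The proof is in Appendix A.

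**Proposition 1.** *Let $\mathcal Y=\mathbb R$.*

*(i) There is a sequence of trials in which $Y_i(1)<Y_i(0)$ for every target patient, yet the one-sided FRT based on FB-IVW rejects with probability tending to one.*

*(ii) A test that has level $\alpha$ for every table with zero average effect has power at most $2\alpha$ against every table.*

## 3. Randomization tests for type I error rate control

### 3.1 Arbitrary test statistics

Let $A^*$ be an independent draw from $P$, and let $\mathbb P^*$ denote probability over starred variables.

1. **Test statistic:** Choose any statistic $T(a,y)$. It may use $\mathcal D$ and may rerun a selection procedure.
2. **Imputation:** For each $a^*$, choose a number $\overline T(a^*)$ that is at least $T(a^*,\mathbf y(a^*))$ for every table $\mathbf y$ satisfying $H_C$ and $\mathbf y(A)=Y$.
3. **P-value:** Report $p_T=\mathbb P^*\{\overline T(A^*)\ge T(A,Y)\}$.

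Under the sharp null we may take $\overline T(a^*)=T(a^*,Y)$, which is the conditional FRT.

### 3.2 Tests based on scores

Step 2 can be costly and conservative. The following tests need no maximization. Call a pair of Borel functions $h_i=(h_{i1},h_{i0})$ from $\mathcal Y$ to $[0,1]$ *admissible* if
$$h_{i1}(y_1)\le h_{i0}(y_0)\quad\text{for all }(y_1,y_0)\in C_i. \tag{2}$$

1. **Training:** Construct admissible scores $h_1,\dots,h_n$ from $\mathcal D$ by any method, and choose $\eta\ge0$.
2. **Scoring:** Compute $S_i=h_{iA_i}(Y_i)$, and define $L(a,s)=\prod_i s_i^{a_i}(1-s_i)^{1-a_i}$.
3. **P-value:** With independent uniform variables $\xi,\xi^*$ on $[0,1]$, report
$$p_{h,\eta}=\mathbb P^*\{L(A^*,S)e^{\eta\xi^*}\ge L(A,S)e^{\eta\xi}\},$$
where a tie counts only if $\xi^*\ge\xi$.

For $\eta=0$ and scores in $(0,1)$, this is the ordinary FRT for $\sum_iA_i\operatorname{logit}S_i$ with random tie-breaking. Counting all ties gives a nonrandomized, more conservative version. The role of $\eta>0$ appears in Section 5.

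**Remark 1 (Use of target outcomes).** A prespecified subset of target patients can be reclassified as auxiliary. Their outcomes may then guide training, for example through conformal selection. Training is run only once.

The next theorem is proved in Appendix B.

**Theorem 1.** *Under Assumption 1 and $H_C$, for arbitrary auxiliary potential outcomes,*
$$\mathbb P(p_T\le\alpha\mid A_{\mathcal E})\le\alpha\qquad\text{and}\qquad\mathbb P(p_{h,\eta}\le\alpha\mid A_{\mathcal E})\le\alpha.$$
*The same bounds hold unconditionally.*

When every $C_i$ is the diagonal, the first bound is Theorem 1 of Li, Zhu, Yang and Wang (2026).

## 4. The most powerful test

Given an alternative $Q$, define the *oracle scores* $g_i=(g_{i1},g_{i0})$ as a minimizer, over admissible pairs, of
$$J_i(h_i)=\int(1-h_{i1})^2\,dQ_{i1}+\int h_{i0}^2\,dQ_{i0}. \tag{3}$$
Thus $g_i$ predicts the treatment arm from the outcome by least squares, subject to (2). For finite $\mathcal Y$ this is a quadratic program. Let $\mu_i$ be the sum of the law of $g_{i1}$ under $Q_{i1}$ and the law of $g_{i0}$ under $Q_{i0}$.

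The following theorem, proved in Appendix C, shows that nothing is lost by restricting attention to the tests of Section 3.2.

**Theorem 2.** *For every design satisfying Assumption 1, every patient-level null and every alternative $Q$, oracle scores exist. The test that rejects when $p_{g,0}\le\alpha$ is most powerful among all valid tests. Its power is*
$$\beta^*(Q)=\int\max_{\psi}\sum_aP(a)L(a,t)\psi(a)\ \mu_1(dt_1)\cdots\mu_n(dt_n),$$
*where the maximum is over functions $\psi$ with values in $[0,1]$ and $\sum_aP(a)\psi(a)\le\alpha$.*

The oracle scores depend on neither the design nor $\alpha$. We give three examples, omitting the index $i$.

**Example 1 (No benefit).** Let $C=\{y_1\le y_0\}\subset\mathbb R^2$ and $q=dQ_1/d(Q_1+Q_0)$. For an admissible pair, $f(y)=\sup_{y'\le y}h_1(y')$ is nondecreasing and satisfies $h_1\le f\le h_0$. Replacing both scores by $f$ does not increase (3), and $J(f,f)$ equals $\int(f-q)^2d(Q_1+Q_0)$ plus a constant. Hence $g_1=g_0$ is the isotonic regression of $q$. The sharp-null oracle is $q$ itself. Under a monotone likelihood ratio, one-sided validity therefore costs no power.

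**Example 2 (Dropout).** Take the dropout null, and let $r_a=Q_a(\mathrm{NA})$. On the nonmissing values put $\bar Q=Q_1+Q_0$ and $q=dQ_1/d\bar Q$. Write $l=h_1(\mathrm{NA})$ and $u=h_0(\mathrm{NA})$. As in Example 1, on nonmissing values both scores can be replaced by $f=\max(h_1,l)$, which lies in $[l,u]$. We must then minimize
$$\int(f-q)^2d\bar Q+r_1(1-l)^2+r_0u^2.$$
So $f$ is $q$ clipped to $[l,u]$, where
$$\int(l-q)_+\,d\bar Q=r_1(1-l),\qquad\int(q-u)_+\,d\bar Q=r_0u.$$
If these equations have no solution with $0\le l\le u\le1$, the oracle scores are constant and $\beta^*(Q)=\alpha$.

**Example 3 (Binary outcomes with dropout).** Suppose patients are identically distributed and completely randomized. Count treated dropouts as failures and control dropouts as successes, and let $\tilde p_1,\tilde p_0$ be the resulting success probabilities. If $\tilde p_1>\tilde p_0$, Example 2 assigns the score $u=\tilde p_1/(\tilde p_1+\tilde p_0)$ to recoded successes and a smaller score $l$ to recoded failures. The randomized one-sided Fisher exact test on the recoded data is therefore *uniformly* most powerful over these alternatives.

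**Remark 2 (Unconditional validity).** Suppose auxiliary patients are also independent under the alternative. Apply Theorem 2 to all $n+m$ patients, with $C_j=\mathcal Y\times\mathcal Y$ for auxiliary patients, whose oracle scores are then $1/2$. The best unconditionally valid test re-randomizes the target region from its marginal design. If regions are randomized independently, this is the test in Theorem 2, so conditioning on $A_{\mathcal E}$ costs nothing.

## 5. Information borrowing

The oracle scores depend only on the target laws, so the auxiliary regions help by estimating them. Theorem 1 guarantees validity however poor the estimate is. This section concerns power.

### 5.1 Power with learned scores

Define
$$Z(s)=\sum_aP(a)L(a,s),\qquad w(a,s)=L(a,s)/Z(s),$$
with $w=0$ when $Z=0$. Then $P(a)w(a,s)$ is a prediction of the assignment from the scores. Let $S_g$ and $S_h$ be the observed score vectors under $g$ and $h$. The *excess log loss* of $h$ is
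$$\Delta(h)=\mathbb E_Q\log\frac{w(A,S_g)}{w(A,S_h)}.$$
Excess log loss is known to govern the growth of betting tests (see, e.g., Ramdas, 2026). The next theorem, proved in Appendix D, shows that it also controls power at a fixed level.

**Theorem 3.** *In the setting of Theorem 2, let $h$ be any admissible scores and let $\eta>0$. Then $\Delta(h)\ge0$ and*
$$\mathbb P_Q(p_{h,\eta}\le\alpha)\ \ge\ \beta^*(Q)-\eta-\frac{\Delta(h)}{\eta}-\sqrt{2\Delta(h)}.$$

**Remark 3 (Need for $\eta>0$).** Take the no-benefit null, one patient randomized by a fair coin, $Y(1)=0$, $Y(0)=1$ and $\alpha<1/2$. Then $\beta^*(Q)=\alpha$. The scores $h_1(y)=h_0(y)=1/2+\epsilon(2y-1)$ on $\{0,1\}$ have $\Delta(h)\to0$ as $\epsilon\downarrow0$, but $p_{h,0}\ge1/2$ always. No bound that vanishes with $\Delta(h)$ can hold at $\eta=0$.

### 5.2 Borrowing under covariate shift

Suppose all patients are independent, all are randomized by fair coins, and $C_i=C$. The shared covariate $X$ has law $F_1$ in the target region and $F_0$ elsewhere, with $F_1\le\kappa F_0$. The conditional laws of $Y(1)$ and $Y(0)$ given $X$ are common to all regions, with jointly measurable oracle scores $g(x,y)$.

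For an observation $O=(X,A,Y)$ from one patient, put
$$\ell_h(O)=h_1(X,Y)^A\{1-h_0(X,Y)\}^{1-A},\qquad\delta(x,h)=\mathbb E\Big\{\log\frac{\ell_g(O)}{\ell_h(O)}\,\Big|\,X=x\Big\}.$$
Let $h^{(1)},\dots,h^{(M)}$, with $M\ge2$, be admissible candidates such that $\min_j\int\delta(x,h^{(j)})\,dF_0\le\delta_0<\infty$. From the auxiliary observations $O_1,\dots,O_m$, form the progressive mixture (Yang, 2000; Catoni, 2004)
$$\hat h=\frac1{m+1}\sum_{k=0}^m\hat h_k,\qquad\hat h_k=\frac{\sum_jh^{(j)}\prod_{r\le k}\ell_{h^{(j)}}(O_r)}{\sum_j\prod_{r\le k}\ell_{h^{(j)}}(O_r)}.$$
It is admissible because (2) is a convex constraint. The *regret* of a test is $\beta^*(Q)$ minus its power, averaged over $\mathcal D$. The next theorem is proved in Appendix E.

**Theorem 4.** *(i) Let $\eta^2=\kappa n\{\delta_0+(\log M)/(m+1)\}$. The test that rejects when $p_{\hat h,\eta}\le\alpha$ has regret at most $(2+\sqrt2)\eta$.*

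*(ii) Let $C\ne\mathcal Y\times\mathcal Y$. For all $n,m\ge1$ and $M\ge2$, there is a family of at most $M$ models with $F_1=F_0$ such that every valid test has, under one of them, regret at least*
$$\frac{\min(\alpha,1-\alpha)^2}{64}\min\Big\{1,\sqrt{\frac{n\lfloor\log_2M\rfloor}{n+m}}\Big\}.$$

Taking the oracle scores of the family as candidates gives $\kappa=1$ and $\delta_0=0$ in part (i). In the worst case over families of $M$ models, the minimax regret is therefore of order $\min\{1,\sqrt{n\log M/m}\}$. This holds for every nontrivial patient-level null, with constants depending only on $\alpha$.

### 5.3 Borrowing under outcome drift

Now suppose a fraction $\rho\in(0,1)$ of auxiliary patients may be arbitrarily biased. Let $\tilde Q_{i1}$ and $\tilde Q_{i0}$ be the auxiliary outcome laws at the covariates of patient $i$. We take them to be known and mutually absolutely continuous. The possible target alternatives form the class
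$$\mathcal Q_\rho=\{Q:(1-\rho)Q_{ia}\le\tilde Q_{ia}\text{ for all }i\text{ and }a\}.$$

Compute $g_i$ and $\mu_i$ from $\tilde Q$. Let $u_i$ be the smallest $u\in[1/2,1)$, and $l_i$ the largest $l\in(0,1/2]$, such that
$$\int(t-u)_+\,d\mu_i\le\rho(1-u),\qquad\int(l-t)_+\,d\mu_i\le\rho l.$$
Let $\bar g_i$ be $g_i$ clipped to $[l_i,u_i]$. Clipping goes back to Huber (1965). The next theorem, proved in Appendix F, shows that it remains exactly optimal here.

**Theorem 5.** *For every design satisfying Assumption 1 and every patient-level null, the test that rejects when $p_{\bar g,0}\le\alpha$ maximizes the minimum power over $\mathcal Q_\rho$ among all valid tests.*

## 6. Discussion

For every patient-level null, a randomization test is valid in finite samples and, with the oracle scores, cannot be outperformed by any valid test. Auxiliary regions enter through the scores. Errors in borrowing therefore affect power only, and Theorem 3 bounds that effect.

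The results have limits. The power statements assume independent patients, although validity does not. Outcome-adaptive designs are excluded, and Theorem 5 treats the auxiliary laws as known. The proof of validity for $p_T$ applies to any set of null tables, but we have no optimality result for nulls that link patients, such as bounds on effect quantiles. For the average effect with unrestricted real outcomes, Proposition 1(ii) rules out useful finite-sample tests. We report no simulations or data analysis.

## Appendix A: Proof of Proposition 1

(i) Take no covariates, $m=n$ even, and complete randomization with equal arms within each region. Let all auxiliary outcomes equal 2 and let $Y_i(0)=0$. Set $Y_i(1)=-\sqrt{n/k}$ for $k=\lfloor\sqrt n\rfloor$ target patients and $Y_i(1)=-1/n$ for the others.

In arm $a$, let $\bar Y_a$ and $v_a$ be the target mean and variance, and let $\tilde Y_a$ and $\tilde v_a$ be their pooled counterparts. The sampling and treatment propensities are $1/2$, so equation (1) of Li, Zhu, Yang and Wang (2026) becomes
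$$\hat\theta_a=\tilde Y_a+\frac12\,\frac{\tilde v_a}{v_a+\tilde v_a}\,(\bar Y_a-\tilde Y_a),\qquad T=\hat\theta_1-\hat\theta_0.$$
Uniformly over observed and re-randomized assignments, $\bar Y_a\to0$, $\tilde Y_a\to1$ and $\tilde v_a=1+v_a/2+o(1)$. Hence
$$\hat\theta_a=1-\frac{v_a+2}{2(3v_a+2)}+o(1).$$

Moreover $v_a=2k_a/k+o(1)$, where $k_a$ counts the outcomes equal to $-\sqrt{n/k}$ in arm $a$. Under the observed assignment, $v_1\to1$ in probability and $v_0=0$, so $T\to1/5$. Under re-randomization both variances tend to $1/2$, so the statistic tends to 0. The p-value therefore tends to 0 in probability.

(ii) Given any table, alter $Y_1(1)$ so that the average effect is zero. The data are unchanged when $A_1=0$, so $\mathbb E\{\phi\,\mathbb I(A_1=0)\}\le\alpha$. Altering $Y_1(0)$ instead gives $\mathbb E\{\phi\,\mathbb I(A_1=1)\}\le\alpha$. Add the two bounds. ∎

## Appendix B: Proof of Theorem 1

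Fix a null table $\mathbf y$ and $A_{\mathcal E}$, so that $\mathcal D$ is fixed. We use the standard fact that $\mathbb P^*(V^*\ge V)$ is a valid p-value when $V$ and $V^*$ are independent and identically distributed. This also holds for the lexicographic order on $\mathbb R^2$.

The true table is among those in Step 2 of Section 3.1. Hence
$$p_T\ge\mathbb P^*\{T(A^*,\mathbf y(A^*))\ge T(A,\mathbf y(A))\},$$
which proves the first bound.

For the second, $w(a,s)$ is nondecreasing in $s_i$ when $a_i=1$ and nonincreasing when $a_i=0$. This is trivial at points where $L(a,s)=0$. At other points,
$$\frac1{w(a,s)}=\sum_{a'}P(a')\frac{L(a',s)}{L(a,s)},\qquad\frac{L(a',s)}{L(a,s)}=\prod_{a_i=1,\,a_i'=0}\frac{1-s_i}{s_i}\prod_{a_i=0,\,a'_i=1}\frac{s_i}{1-s_i}. \tag{4}$$

Let $S^b$ be the score vector observed under assignment $b$. By (2), $S_i^b\ge S_i^a$ when $a_i=1$, and $S_i^b\le S_i^a$ when $a_i=0$. Therefore
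$$w(a,S^b)\ge w(a,S^a)\quad\text{for all }a,b. \tag{5}$$
Replacing $L$ by $w$ leaves $p_{h,\eta}$ unchanged. By (5), $p_{h,\eta}\ge\mathbb P^*(V^*\ge V)$ in the lexicographic order, where $V=(w(A,S^A)e^{\eta\xi},\xi)$ and $V^*$ is its starred copy. This proves the second bound. Averaging over $A_{\mathcal E}$ gives the unconditional statements. ∎

## Appendix C: Proof of Theorem 2

The following lemma is a version of the decomposition studied by Chan and Xue (2024) and Chan (2026). We give a direct proof, omitting the index $i$.

**Lemma 1.** *A minimizer of (3) exists. For any minimizer $g$, there is a finite measure $\lambda$ on $C$ such that:*

*(a) $g_1(y_1)=g_0(y_0)$ for $\lambda$-almost every $(y_1,y_0)$; call this common value $t$;*

*(b) the first marginal of $t\,d\lambda$ is $Q_1$, and the second marginal of $(1-t)\,d\lambda$ is $Q_0$.*

*Proof.* Admissible pairs form a convex set. By the parallelogram law, a minimizing sequence is Cauchy in $L^2(Q_1)\times L^2(Q_0)$. Pass to a subsequence converging almost everywhere and take pointwise upper limits in both coordinates. The resulting pair satisfies (2) everywhere and minimizes $J$.

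Let $\mathcal K$ be the convex cone of bounded Borel pairs satisfying (2), with no restriction on their range. Clipping to $[0,1]$ preserves (2) and does not increase $J$, so $g$ also minimizes $J$ over $\mathcal K$. Put $d\nu_1=(1-g_1)\,dQ_1$ and $d\nu_0=g_0\,dQ_0$. Differentiating $J(g+\epsilon h)$ at $\epsilon=0+$ gives
$$\int h_1\,d\nu_1\le\int h_0\,d\nu_0\quad\text{for all }h\in\mathcal K. \tag{6}$$
The constant pairs $\pm(1,1)$ show that $\nu_1$ and $\nu_0$ have equal mass. The perturbations $(1\pm\epsilon)g$ show that $\int g_1\,d\nu_1=\int g_0\,d\nu_0$.

We now use Kantorovich duality (Villani, 2009, Theorem 5.10). For a nonnegative lower semicontinuous cost $c$ on a product of Polish spaces, the minimum of $\int c\,d\nu$ over couplings of $\nu_1$ and $\nu_0$ is attained. It equals the supremum of $\int h_1\,d\nu_1-\int h_0\,d\nu_0$ over bounded continuous pairs with $h_1(y_1)-h_0(y_0)\le c(y_1,y_0)$.

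Take $c$ to be the indicator of the complement of $C$. Every such pair lies in $\mathcal K$, so (6) yields a coupling $\nu$ concentrated on $C$. If the common mass is zero, take $\nu=0$. Under $\nu$ we have $g_1(y_1)\le g_0(y_0)$, and the two sides have equal integrals. They are therefore equal almost everywhere. Their common value $t$ lies in $(0,1)$ almost everywhere, because $\nu_1(g_1=1)=\nu_0(g_0=0)=0$.

Define $\lambda$ as the sum of three measures:

- $d\nu/\{t(1-t)\}$;
- the restriction of $Q_1$ to $\{g_1=1\}$, placed on the diagonal;
- the restriction of $Q_0$ to $\{g_0=0\}$, placed on the diagonal.

Since $C$ contains the diagonal, $g_1\le g_0$ pointwise. Hence (a) holds on the last two pieces, with $t=1$ and $t=0$ respectively. The three pieces contribute $Q_1|_{\{g_1<1\}}$, $Q_1|_{\{g_1=1\}}$ and $0$ to the first marginal of $t\,d\lambda$. The second marginal is symmetric. This proves (b), and $\lambda$ has total mass 2. ∎

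*Proof of Theorem 2.* Let $\Lambda=\lambda_1\otimes\cdots\otimes\lambda_n$, a measure on tables satisfying $H_C$. For each $a$, Lemma 1(b) shows that $L(a,t)\,d\Lambda$ is a probability measure under which $\mathbf y(a)$ has law $\bigotimes_iQ_{ia_i}$. Thus, for every measurable $f\ge0$,
$$\mathbb E_Qf(A,Y)=\int\sum_aP(a)L(a,t)\,f(a,\mathbf y(a))\ \Lambda(d\mathbf y). \tag{7}$$

Take $f=\phi$, a valid test. For each null table, $\psi(a)=\phi(a,\mathbf y(a))$ satisfies $\sum_aP(a)\psi(a)\le\alpha$ by (1). The integrand in (7) is therefore at most the maximum in the theorem.

By Lemma 1(a), for $\Lambda$-almost every table the observed oracle score vector equals $t$ under *every* assignment. On such a table, the test $p_{g,0}\le\alpha$ rejects for the largest values of $L(a,t)$ and randomizes at the boundary to have size exactly $\alpha$. By the Neyman–Pearson lemma it attains the maximum. It is valid by Theorem 1.

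Finally, Lemma 1 shows that the image of $\lambda_i$ under $t_i$ is $\mu_i$, which gives the formula for $\beta^*(Q)$. ∎

## Appendix D: Proof of Theorem 3

Setting $f=1$ in (7) shows that $d\tilde\Lambda=Z(t)\,d\Lambda$ is a probability measure. By (7), the data can be generated by drawing a null table from $\tilde\Lambda$ and then drawing $A$ from $\pi(a)=P(a)w(a,t)$.

Fix such a table. Let $S^b$ be its vector of $h$-scores under assignment $b$, and put
$$w_b(a)=w(a,S^b),\qquad\underline w(a)=w_a(a),\qquad\underline\pi(a)=P(a)\underline w(a).$$
By (5), $\underline w\le w_b$ for every $b$, so $\epsilon=1-\sum_a\underline\pi(a)\ge0$.

Let $K=\sum_a\pi(a)\log\{\pi(a)/\underline\pi(a)\}$, so that $\Delta(h)=\int K\,d\tilde\Lambda$. Make $\underline\pi$ a probability by placing mass $\epsilon$ at an extra point. The log-sum and Pinsker inequalities give
$$0\le\epsilon\le K,\qquad\epsilon+\|\pi-\underline\pi\|_1\le\sqrt{2K}. \tag{8}$$
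In particular $\Delta(h)\ge0$. We may assume $K<\infty$. Then $\underline w>0$ on the support of $\pi$, and $\sum_aP(a)w_b(a)=1$ for all $b$.

Let $B$ be the rejection probability of our test given the table, and let $\psi^*$ be the most powerful size-$\alpha$ test of $P$ against $\pi$. We claim that
$$B\ge\sum_a\pi(a)\psi^*(a)-\eta-K/\eta-\sqrt{2K}. \tag{9}$$

Define
$$c_b=\inf\big\{c>0:\mathbb P^*\{w_b(A^*)e^{\eta\xi^*}\ge c\}\le\alpha\big\}.$$
Let $c=\max_bc_b$, attained at $b^\circ$, and write $w^\circ=w_{b^\circ}$. If $c=0$, the test rejects whenever $\underline w(A)>0$, so $B=1$ and (9) holds.

Suppose $c>0$, and put $F(x)=\mathbb P(xe^{\eta\xi}\ge c)$. The tail probabilities defining $c_b$ are continuous on $(0,\infty)$. Hence $\sum_aP(a)F(w^\circ(a))=\alpha$, and the test rejects whenever $\underline w(A)e^{\eta\xi}\ge c$.

The function $F(x)$ is $1+\eta^{-1}\log(x/c)$ clipped to $[0,1]$, so $xF(x)$ is Lipschitz with constant $1+1/\eta$. Also $w^\circ\ge\underline w$ and $\sum P(w^\circ-\underline w)=\epsilon$. Therefore
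$$B\ge\sum\pi F(\underline w)\ge\sum Pw^\circ F(w^\circ)-(1+1/\eta)\epsilon-\sum(\underline\pi-\pi)_+. \tag{10}$$

Under $P$ and uniform $\xi$, the event $\{w^\circ(A)e^{\eta\xi}\ge c\}$ has probability $\alpha$. By the Neyman–Pearson lemma, it maximizes the integral of $w^\circ(A)e^{\eta\xi}$ among tests of size $\alpha$. Since $1\le e^{\eta\xi}\le e^\eta$ and $w^\circ\ge\underline w$,
$$\sum Pw^\circ F(w^\circ)\ge e^{-\eta}\sum Pw^\circ\psi^*\ge\sum\pi\psi^*-\sum(\pi-\underline\pi)_+-\eta. \tag{11}$$

Combining (8), (10) and (11) proves (9). Now integrate over $\tilde\Lambda$. The first term on the right of (9) integrates to $\beta^*(Q)$ by Theorem 2, and Jensen's inequality handles the square root. ∎

## Appendix E: Proof of Theorem 4

**Part (i).** Under fair coins, $w(a,s)=2^nL(a,s)$, so $\Delta(\hat h)=\sum_{i=1}^n\delta(X_i,\hat h)$. Theorem 3 with one patient gives $\delta(x,h)\ge0$. Writing $\bar\delta(h)=\int\delta(x,h)\,dF_0$, we obtain
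$$\mathbb E\,\Delta(\hat h)\le\kappa n\,\mathbb E\,\bar\delta(\hat h).$$

Let $O_{m+1}$ be an additional independent auxiliary observation. Since $\ell_h$ is affine in $h$, the following product telescopes:
$$\prod_{k=0}^m\ell_{\hat h_k}(O_{k+1})=\frac1M\sum_j\prod_{r=1}^{m+1}\ell_{h^{(j)}}(O_r).$$
Keep only the best candidate on the right, then take logarithms and expectations. This gives
$$\sum_{k=0}^m\mathbb E\,\bar\delta(\hat h_k)\le(m+1)\delta_0+\log M.$$
By convexity of $\bar\delta$, it follows that $\mathbb E\,\Delta(\hat h)\le\eta^2$. Theorem 3 and Jensen's inequality bound the regret by $\eta+\eta+\sqrt2\,\eta$.

**Part (ii).** Choose $(y^+,y^-)\notin C$, and put
$$d=\lfloor\log_2M\rfloor,\quad N=n+m,\quad\alpha'=\min(\alpha,1-\alpha),\quad\vartheta=\frac{\alpha'}8\min\{\sqrt{d/N},\,n^{-1/2}\}.$$
Let $X$ be uniform on $\{1,\dots,d\}$. For $\sigma\in\{-1,1\}^d$, let $Y(a)$ equal $y^+$ with conditional probability $\{1+(2a-1)\vartheta\sigma_X\}/2$, and $y^-$ otherwise. We bound the regret averaged over uniform $\sigma$.

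The scores $h_1(y)=\mathbb I(y=y^+)$ and $h_0(y)=\mathbb I(y\ne y^-)$ are admissible. Put $V_i=(2A_i-1)\{2h_{A_i}(Y_i)-1\}$. In model $\sigma$, given $(X_i,A_i)$, this is a random sign with mean $\vartheta\sigma_{X_i}$. The triple $(X_i,A_i,V_i)$ determines the observation.

*Power of the oracle.* Let $V$ be the sum of $V_i$ over the $k$ target patients with $\sigma_{X_i}=1$. For a null table,
$$V_i\le(2A_i-1)\{2h_0(Y_i(0))-1\},$$
and the right sides are independent fair signs. Hence $\alpha+\alpha'\operatorname{sign}(V)$ is a valid test.

Let $\mathbb E_0$ refer to fair signs and put $s=\operatorname{artanh}\vartheta\ge\vartheta$. Given $\sigma$ and the covariates, a change of measure gives
$$\mathbb E\operatorname{sign}(V)=(1-\vartheta^2)^{k/2}\,\mathbb E_0\sinh(s|V|)\ge0.99\,\vartheta\sqrt{k/3}.$$
Here we used $n\vartheta^2\le1/256$ and Hölder's inequality in the form $\mathbb E_0|V|\ge(\mathbb E_0V^2)^{3/2}/(\mathbb E_0V^4)^{1/2}$, with $\mathbb E_0V^4\le3k^2$. Since $\sqrt k\ge k/\sqrt n$ and $\mathbb Ek=n/2$, the average of $\beta^*(Q)$ is at least $\alpha+\alpha'\vartheta\sqrt n/4$.

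*Power of any valid test.* Let $\bar{\mathbb P}$ be the law of all the data averaged over $\sigma$. Let $\mathbb P_0$ have the same auxiliary marginal, with independent target patients for whom $Y_i(1)=Y_i(0)$ is uniform on $\{y^+,y^-\}$. A valid test rejects with probability at most $\alpha$ under $\mathbb P_0$.

The Kullback–Leibler divergence of a sign with mean $z$ from a fair sign lies between $z^2/2$ and $z^2$. Order the auxiliary patients first, and let $\mathcal F_i$ be the data preceding target patient $i$. The mutual information satisfies $I(\sigma;\mathcal F_i)\le N\vartheta^2$. Since the coordinates of $\sigma$ are independent,
$$\sum_{x=1}^d\mathbb E\{\mathbb E(\sigma_x\mid\mathcal F_i)^2\}\le2\sum_{x=1}^dI(\sigma_x;\mathcal F_i)\le2N\vartheta^2.$$
Under $\bar{\mathbb P}$, the mean of $V_i$ given $\mathcal F_i$, $A_i$ and $X_i=x$ is $\vartheta\,\mathbb E(\sigma_x\mid\mathcal F_i)$. The chain rule therefore gives $\mathrm{KL}(\bar{\mathbb P}\,\|\,\mathbb P_0)\le2nN\vartheta^4/d$. By Pinsker's inequality, the average power is at most
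$$\alpha+\vartheta^2\sqrt{nN/d}\le\alpha+\alpha'\vartheta\sqrt n/8.$$

The average regret is thus at least $\alpha'\vartheta\sqrt n/8$, which is the stated bound. ∎

## Appendix F: Proof of Theorem 5

Omit the index $i$, and take $\lambda$ from Lemma 1 for $\tilde Q$. We have $\{g_1=1\}\subset\{g_0=1\}$ and $\tilde Q_0(g_0=1)=0$. Absolute continuity gives $\mu(\{1\})=0$, and likewise $\mu(\{0\})=0$. Hence $u$ and $l$ exist.

Put $D=\int(2t-1)_+\,d\mu$. This also equals $\int(1-2t)_+\,d\mu$, because $\int t\,d\mu=\int(1-t)\,d\mu=1$. With $\rho'=\min(\rho,D)$, continuity gives
$$\int\frac{(t-u)_+}{1-u}\,d\mu=\int\frac{(l-t)_+}{l}\,d\mu=\rho'.$$
If $\rho'<\rho$, then $l=u=1/2$.

Let $\bar t$ be $t$ clipped to $[l,u]$, and define
$$d\lambda^*=\frac1{1-\rho'}\min\Big\{\frac t{\bar t},\frac{1-t}{1-\bar t}\Big\}\,d\lambda.$$
Checking the cases $t<l$, $l\le t\le u$ and $t>u$ shows that
$$\bar t\,d\lambda^*=\frac{t-(t-u)_+/(1-u)}{1-\rho'}\,d\lambda,\qquad(1-\bar t)\,d\lambda^*=\frac{1-t-(l-t)_+/l}{1-\rho'}\,d\lambda. \tag{12}$$
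Both are probability measures. Let $Q_1^*$ be the first marginal of the former and $Q_0^*$ the second marginal of the latter. By (12), $Q^*\in\mathcal Q_\rho$.

The scores $\bar g$ are admissible, and $(\bar g,\lambda^*)$ has properties (a) and (b) of Lemma 1 for $Q^*$. The proof of Theorem 2 uses nothing else. The test $p_{\bar g,0}\le\alpha$ is therefore most powerful against $Q^*$.

It remains to show that its power over $\mathcal Q_\rho$ is smallest at $Q^*$. Patients with $\rho'<\rho$ have constant scores and do not affect the power. For the others, any $Q\in\mathcal Q_\rho$ and any $s<u$ satisfy
$$Q_1(\bar g_1\le s)\le\frac{\tilde Q_1(\bar g_1\le s)}{1-\rho}=Q_1^*(\bar g_1\le s),$$
by (12). Thus treated scores are stochastically smallest under $Q^*$. Symmetrically, control scores are stochastically largest under $Q^*$.

Given $A$, the scores are independent. By (4), the p-value is nonincreasing in treated scores and nondecreasing in control scores. The power is therefore minimized at $Q^*$, where no valid test does better. ∎
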